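\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\dist}{\delta_\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\fail}{fail}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\List}{List}
\DeclareMathOperator{\Lost}{Lost}

\title{Tight Approximability of the Metric-based\\ Minimization of Markov Chains}
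\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a labelled Markov chain and an integer $k$, we look for a chain with at most $k$ states that is closest to it in the bisimilarity distance with discount factor $\lambda$. Bacci, Bacci, Larsen and Mardare proved that solving this problem exactly is NP-hard. We determine how well it can be approximated, up to an absolute constant, for every rational $\lambda\in(0,1]$ and every level $\eps$ of the optimal distance. The answer is $F_\lambda(\eps)=\inf_{h\in\mathbb N}(h\eps+\lambda^h)$, which for fixed $\lambda<1$ is asymptotic to $\eps\log_{1/\lambda}(1/\eps)$. We show that (1) distance $40F_\lambda(\eps)$ is achievable in polynomial time; (2) beating a constant multiple of $F_\lambda(\eps)$ is NP-hard; and (3) for $\lambda=1$ and every $\eps\in(0,\frac12)$, it is NP-hard to tell whether an $n$-state chain with two labels is within distance $\eps$ of a chain with $\eps n$ states, or at distance at least $1-\eps$ from all chains with $(1-\eps)n$ states.
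\end{abstract}

\section{Introduction}

A labelled Markov chain (MC) can be reduced in polynomial time to its quotient under probabilistic bisimilarity~\cite{LS91,Baier96}. Any further reduction changes its behavior. The standard measure of this change is the bisimilarity distance $\dist$ of Desharnais et al.~\cite{DGJP04,BW01}, which depends on a discount factor $\lambda\in(0,1]$.

Ferns, Panangaden and Precup~\cite{FPP04} asked for the best $k$-state approximation of a model in such a distance. For MCs this is the \emph{Closest Bounded Approximant} problem (CBA-$\lambda$) of Bacci, Bacci, Larsen and Mardare~\cite{BBLM18}: find a chain attaining
\[
\opt_\lambda(\M,k)=\min\{\dist(\M,\N)\mid \N\text{ has at most $k$ states}\}.
\]
They proved that the minimum exists, and that comparing it with a threshold is NP-hard and in PSPACE. They also gave heuristics, without a guarantee relative to the optimum. Their reduction uses the threshold $\lambda^2/(2m)$ for a graph with $m$ edges, so it does not exclude algorithms with an arbitrarily small constant additive error.

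In this paper we show that the approximability of CBA-$\lambda$ is governed by the function
\[
F_\lambda(\eps)=\inf\{h\eps+\lambda^h\mid h=0,1,2,\dots\}.
\]
We have $F_1\equiv1$, while $F_\lambda(\eps)=(1+o(1))\,\eps\log_{1/\lambda}(1/\eps)$ as $\eps\to0$ for fixed $\lambda<1$. Our results are the following, where $|M|$ is the number of states of $\M$.
\begin{enumerate}
\item For $\lambda<1$, a polynomial-time algorithm finds a chain with at most $k$ states at distance at most $40F_\lambda(\opt_\lambda(\M,k))$ from $\M$ (Theorem~\ref{thm:alg}).
\item This is optimal up to a constant that depends on neither $\lambda$ nor $\eps$. For every $\gamma\in(0,\frac12]$ there is $c_\gamma>0$ such that, whenever $\eps<c_\gamma F_\lambda(\eps)$, it is NP-hard to distinguish $\opt_\lambda(\M,\gamma|M|)\le\eps$ from $\opt_\lambda(\M,(1-\gamma)|M|)\ge c_\gamma F_\lambda(\eps)$ (Theorem~\ref{thm:hard}).
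\item For $\lambda=1$ the gap can be made $\eps$ versus $1-\eps$, in the distance and in the fraction of states simultaneously, using only two labels (Theorem~\ref{thm:undisc}).
\end{enumerate}
The algorithm aggregates states. An example in~\cite{BBLM18} shows that aggregating nearby states can miss the optimum. By our results, no polynomial-time method has a worst-case guarantee better than that of aggregation by more than a constant factor, unless $\mathrm P=\mathrm{NP}$.

\paragraph{Related Work.}
The closest work is~\cite{BBLM18}. Its PSPACE bound goes through the existential theory of the reals, which recent preprints place in the counting hierarchy~\cite{OpenAI26,Meiburg26}. Calo et al.~\cite{CZSJ26} fit small chains by differentiating a bisimulation metric. For notions of approximation based on local perturbations of the transitions, minimization was shown NP-hard by Even-Dar and Mansour~\cite{EM03}, who also gave a bicriteria algorithm, and by Kiefer and Tang~\cite{KT21}. Kiefer and Tang~\cite{KT24} also proved that minimizing the bisimilarity distance over the memoryless strategies of a decision process is $\exists\mathbb R$-complete. We know of no earlier approximation ratio or constant-gap hardness for CBA-$\lambda$.

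Clustering by a bisimulation metric and averaging over clusters appears in~\cite{FPP04}, with error bounds in terms of distances within clusters. Lemma~\ref{lem:agg} is a weighted, telescoping variant of that argument. The link between Kantorovich approximation and $k$-median is familiar from scenario reduction~\cite{DGR03}. Our reduction uses the layered Label Cover construction of Dinur et al.~\cite{DGKR05}, Khot's smoothing device~\cite{Khot02}, and the usual decoding of labellings from short lists~\cite{Hastad01}. What we add is an encoding of labellings as ways of saving states, and its analysis.

\paragraph{Synopsis.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:red} describes the reduction, Section~\ref{sec:sound} proves its soundness, and Section~\ref{sec:hard} derives the hardness theorems. Section~\ref{sec:concl} lists what remains open.

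\section{Markov Chains and the Bisimilarity Distance}\label{sec:prelim}

We write $[d]=\{1,\dots,d\}$. The image of a distribution $\rho$ under a map $f$ is denoted by $f\rho$, and $\|\cdot\|$ is the Euclidean norm.

\begin{definition}[Markov Chain]
An MC $\M=(M,\tau,\ell)$ has a finite set $M$ of states, one of which is initial. Each state $m$ has a label $\ell(m)$ and a successor distribution $\tau(m)$ on $M$.
\end{definition}

A second chain is written $\N=(N,\theta,\alpha)$. Input chains have rational probabilities, whereas approximants may have real ones. Throughout, $\lambda$ is a fixed rational number.

For a pseudometric $D$, the Kantorovich distance $\K(D)(\mu,\nu)$ is the minimum of $\sum_{u,v}\omega(u,v)D(u,v)$ over all couplings $\omega$ of $\mu$ and $\nu$. It is a pseudometric and is convex in each argument.

\begin{definition}[Bisimilarity Distance]
The distance $\dist$ is the least $1$-bounded pseudometric such that $\dist(m,n)=1$ if $\ell(m)\ne\ell(n)$, and $\dist(m,n)=\lambda\K(\dist)(\tau(m),\tau(n))$ otherwise. The distance between two chains is that between their initial states in the disjoint union.
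\end{definition}

We abbreviate $\K(\dist)$ to $\K$. Whatever the labels of $m$ and $n$,
\begin{equation}\label{eq:step}
\lambda\K(\tau(m),\tau(n))\le\dist(m,n).
\end{equation}

A \emph{coupling structure} $\C$ for $\M$ and $\N$ assigns to each $(m,n)\in M\times N$ a coupling of $\tau(m)$ and $\theta(n)$. It is thus a Markov chain on pairs. A \emph{mismatch} is a pair with different labels, and $T$ denotes the time of the first mismatch. We put $\lambda^\infty=0$, also for $\lambda=1$.

\begin{theorem}[Chen, van Breugel and Worrell~\cite{CBW12}]\label{thm:cbw}
We have $\dist(m,n)=\min_\C\E[\lambda^T]$, where $\C$ is started at $(m,n)$. For rational chains, $\dist$ is rational and computable in polynomial time.
\end{theorem}

\section{Approximating the Closest Bounded Approximant}\label{sec:alg}

In this section we reduce CBA-$\lambda$ to weighted $k$-median. Let $m_0,m_1,\dots$ be a random run of $\M$ from its initial state. For a horizon $h\ge1$ and a nonempty set $R\subseteq M$, put
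\[
\mu(m)=\sum_{t=0}^{h-1}\lambda^t\,\PP(m_t=m),\qquad
\cost_h(R)=\sum_{m\in M}\mu(m)\min_{r\in R}\dist(m,r).
\]

\begin{lemma}\label{lem:median}
Some $R\subseteq M$ with $|R|\le k$ has $\cost_h(R)\le 2h\opt_\lambda(\M,k)$.
\end{lemma}
\begin{proof}
Let $\N$ be an optimal approximant. Form $R$ by choosing, for each $n\in N$, a state of $\M$ nearest to $n$. By the triangle inequality, $\min_{r\in R}\dist(m,r)\le2\dist(m,n)$ for all $m\in M$ and $n\in N$. Choose for each pair a coupling attaining $\K(\tau(m),\theta(n))$, and let $(m_t,n_t)$ be the resulting run from the initial pair. By~\eqref{eq:step}, the sequence $\lambda^t\,\E\,\dist(m_t,n_t)$ is nonincreasing, so each term is at most $\dist(\M,\N)$. Sum over $t<h$.
\end{proof}

Conversely, a set $R$ defines a chain $\N_{R,h}$. Let $f\colon M\to R$ send each state to a nearest element of $R$, and let $\mu_r=\mu(f^{-1}(r))$. The states of $\N_{R,h}$ are copies $\bar r$ of the states $r\in R$, with the same labels. Write $\bar f(m)$ for the copy of $f(m)$. The initial state is $\bar f(m_0)$, and
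\[
\theta(\bar r)=\sum_{m\in f^{-1}(r)}\frac{\mu(m)}{\mu_r}\,\bar f\tau(m).
\]
If $\mu_r=0$, then $\theta(\bar r)$ is arbitrary.

\begin{lemma}\label{lem:agg}
$\dist(\M,\N_{R,h})\le2\cost_h(R)+\lambda^h$.
\end{lemma}
\begin{proof}
Let $e(m)=\dist(m,\bar f(m))$ and $e'(m)=\sum_u\tau(m)(u)e(u)$. Coupling $u$ with $\bar f(u)$ gives $\K(\tau(m),\bar f\tau(m))\le e'(m)$. The states $r$ and $\bar r$ have the same label. By convexity, the triangle inequality and~\eqref{eq:step},
\[
\mu_r\dist(r,\bar r)\le\sum_{m\in f^{-1}(r)}\mu(m)\,\lambda\K(\tau(r),\bar f\tau(m))
\le\sum_{m\in f^{-1}(r)}\mu(m)\bigl(\dist(r,m)+\lambda e'(m)\bigr).
\]
Since $e(m)\le\dist(m,f(m))+\dist(f(m),\bar f(m))$, it follows that
\[
\sum_m\mu(m)e(m)\le2\cost_h(R)+\lambda\sum_m\mu(m)e'(m).
\]
The left-hand side is $\sum_{t=0}^{h-1}\lambda^t\,\E\,e(m_t)$, and the last term is $\sum_{t=1}^{h}\lambda^t\,\E\,e(m_t)$. Cancelling leaves $e(m_0)\le2\cost_h(R)+\lambda^h\,\E\,e(m_h)$, and $e\le1$.
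\end{proof}

Charikar et al.~\cite{CGTS02} approximate $k$-median within a factor $20/3$ in polynomial time, in any finite metric space with nonnegative weights on the points. After merging states at distance zero, their algorithm applies to the minimization of $\cost_h(R)$ subject to $|R|\le k$.

\begin{theorem}\label{thm:alg}
Let $\lambda<1$. Given $\M$ and $k\ge1$, one can compute in polynomial time an MC $\N$ with at most $k$ states such that $\dist(\M,\N)\le40F_\lambda(\opt_\lambda(\M,k))$.
\end{theorem}
\begin{proof}
Delete the unreachable states and compute $\dist$. If there are at most $k$ bisimilarity classes, return the quotient. Otherwise compute $\frac{20}3$-approximate $k$-medians $R_h$ for $h=1,2,\dots$, stopping at the first $h^*$ with $\lambda^{h^*}\le\cost_{h^*}(R_{h^*})$. Return the chain closest to $\M$ among the $\N_{R_h,h}$ with $h\le h^*$.

Let $p_{\min}$ and $\delta_{\min}$ be the least positive transition probability and the least positive distance in $\M$. Each $R_h$ misses a bisimilarity class, so $\cost_h(R_h)\ge(\lambda p_{\min})^{|M|}\delta_{\min}$ for $h\ge|M|$. By Theorem~\ref{thm:cbw} this number has polynomial bit length. Hence $h^*$ and the running time are polynomial.

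Let $\eps=\opt_\lambda(\M,k)$. By Lemma~\ref{lem:median}, $\cost_h(R_h)\le\frac{40}3h\eps$. We check that the returned distance is at most $40(h\eps+\lambda^h)$ for every $h$. This is trivial for $h=0$, and follows from Lemma~\ref{lem:agg} for $1\le h\le h^*$. For $h>h^*$, the same lemma bounds the distance by $3\cost_{h^*}(R_{h^*})\le40h^*\eps\le40h\eps$.
\end{proof}

\section{From Label Cover to Markov Chains}\label{sec:red}

The factor $h$ in Lemma~\ref{lem:median} arises because a single error of the optimal approximant may be charged at $h$ different times. We now build chains in which it is hard to decide whether errors can be shared in this way.

The chain holds a hidden table and updates it at each of about $d$ steps, as directed by visible random symbols. At the end it displays a random linear combination of a $1/d$ fraction of the entries. An approximant can save most of the states by forgetting one entry at each step. A satisfying labelling tells it how to forget the \emph{same} piece of information throughout, so that it errs with probability at most $1/d$. Without a good labelling, it keeps losing new information.

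\paragraph{Label Cover.}
An instance $\I$ consists of a biregular bipartite multigraph $(U,V,E)$, a finite alphabet $B$, and maps $\pi_e\colon B\to B$ for $e\in E$. A labelling $\varphi\colon U\cup V\to B$ satisfies the edge $e=(u,v)$ if $\pi_e(\varphi(u))=\varphi(v)$. The largest fraction of edges satisfied by a labelling is $\val(\I)$.

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}; see \cite{Feige98,DGKR05} for regularity]\label{thm:lc}
For every $s_0\in(0,1)$ there is an alphabet $B$ for which it is NP-hard to distinguish $\val(\I)=1$ from $\val(\I)<s_0$.
\end{theorem}

\paragraph{Parameters.}
Fix $\gamma\in(0,\frac12]$ and put
\[
\beta=\gamma/4,\qquad w=\lceil4/\beta\rceil\ge32,\qquad \kappa=w^{-9}/2 .
\]
Fix an integer $d\ge w^2$ and a prime $q\ge8w^3d$. Let $s_0=w^{-3}(dq^d)^{-2}$, and take $B$ from Theorem~\ref{thm:lc}. A \emph{coordinate} is an element of $A=B^{d\times d}$, that is, a $d\times d$ array over $B$. A \emph{table} is an element of $\X=\F_q^A$. None of these depends on the instance $\I$, and $\kappa$ does not depend on $d$.

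\paragraph{The symbols.}
Let $D_t=(d|V|)^{d-t}|U|^t$. Make the following choices uniformly and independently:
\begin{itemize}
\item edges $e_{ij}=(u_{ij},v_{ij})\in E$ for $i,j\in[d]$, and columns $j_1,\dots,j_d\in[d]$;
\item coefficients $r_1,\dots,r_{d+1}\in\X$ and shifts $c_1,\dots,c_d\in\X$;
\item paddings $\nu_t\in[D_t]$ for $t\in[d]$, and a function $\chi\colon A\to[d]$.
\end{itemize}
Let $z_t$ be the $d\times d$ array whose $(i,j)$ entry is $v_{ij}$ if $i\le t$ and $j=j_i$, and is $u_{ij}$ otherwise. It determines $j_1,\dots,j_t$. The \emph{symbols} are
\[
\sigma_t=(t,z_t,e_{tj_t},r_t,c_t,\nu_t)\quad(t\in[d]),\qquad \sigma_{d+1}=(\chi,r_{d+1}).
\]
They form a Markov sequence, because up to time $t$ only the left endpoints of the edges in rows $i>t$ have been revealed, and these are recorded in $z_t$. Let $\Sigma_t$ be the range of $\sigma_t$. By biregularity, $\sigma_t$ is uniform on $\Sigma_t$. The padding ensures that $\Sigma_1,\dots,\Sigma_d$ all have the same size
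\[
S=d^d\,|V|^{d-1}|E|\,|U|^{d^2}|\X|^2 .
\]

\paragraph{The hidden table.}
Let $\pi_t\colon A\to A$ apply $\pi_{e_{tj_t}}$ to the entry $(t,j_t)$ and leave the other entries unchanged. Write $\pi_{s,t}=\pi_t\circ\dots\circ\pi_{s+1}$. The symbol $\sigma_t$ determines the linear map $L_t\colon\X\to\X$ given by
\[
(L_tx)(b)=\sum_{a:\,\pi_t(a)=b}r_t(a)x(a).
\]
The tables $X_t$ and the \emph{answer} $Y\in\F_q$ are
\begin{equation}\label{eq:update}
X_1=0,\qquad X_t=L_tX_{t-1}+c_{t-1}\quad(2\le t\le d),\qquad
Y=\sum_{a:\,\chi(a)=1}r_{d+1}(a)X_d(a).
\end{equation}
Note that the shift used at time $t$ is part of $\sigma_{t-1}$ and not of $\sigma_t$.

\begin{definition}[The chains $\M_p$ and $\M^\circ_p$]
Let $p\in(0,1]$ be rational. The set $M$ consists of an initial state $\iota$, an absorbing state $\bot$, the answers $y\in\F_q$, and the pairs in
\[
\Sigma_1\times\{0\},\qquad \Sigma_t\times\X\quad(2\le t\le d),\qquad \Sigma_{d+1}\times\F_q .
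\]
A pair is labelled by its symbol, and every other state has a label of its own. From $\iota$ the chain moves to $\bot$ with probability $1-p$. With probability $p$ it plays a \emph{round}
\[
\iota\to(\sigma_1,X_1)\to\dots\to(\sigma_d,X_d)\to(\sigma_{d+1},Y)\to Y,
\]
drawing each symbol given the previous one and applying~\eqref{eq:update}. The answers move to $\bot$ in $\M_p$, and back to $\iota$ in $\M_p^\circ$.
\end{definition}

Both chains are computable from $\I$ in polynomial time. Each layer $\Sigma_t\times\X$ has $\Lambda=S|\X|\ge d^d|\X|^3$ states. There are at most $S+2|\X|^3\le\Lambda$ other states. Thus
\begin{equation}\label{eq:size}
(d-1)\Lambda\le|M|\le d\Lambda .
\end{equation}

\begin{lemma}[Completeness]\label{lem:compl}
If $\val(\I)=1$, there are chains $\N$ and $\N^\circ$ with at most $\gamma|M|$ states such that $\dist(\M_p,\N)\le p\lambda^{d+2}/d$ and, for $p<1$, $\delta_1(\M^\circ_p,\N^\circ)\le1/((1-p)d)$.
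\end{lemma}
\begin{proof}
Apply a satisfying labelling entrywise to $z_t$. This gives a coordinate $a_t$, determined by $\sigma_t$, with $\pi_t(a_{t-1})=a_t$. The approximant is a copy of the given chain that resets coordinate $a_t$ to zero after the update at time $t$. Each of the layers $2,\dots,d$ shrinks by a factor $q$. By~\eqref{eq:size}, at most $(\frac1q+\frac1{d-1})|M|\le\gamma|M|$ states remain.

Couple the two chains by making the same random choices in both. By induction, their tables at time $t$ differ at most at $a_t$. A round can therefore produce a mismatch only at its answer, and only if $\chi(a_d)=1$, which has probability $1/d$. In $\M_p$ the answer appears at time $d+2$. In $\M_p^\circ$ the expected number of rounds is $p/(1-p)$. Apply Theorem~\ref{thm:cbw}.
\end{proof}

For the converse we first turn an arbitrary approximant into a device that reads the symbols and guesses the answer.

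\begin{definition}[Predictor]
A \emph{predictor} has disjoint finite nonempty sets $Q_\sigma$, for $\sigma\in\Sigma_1\cup\dots\cup\Sigma_d$. It passes through states $N_t\in Q_{\sigma_t}$ and outputs a guess $\hat Y$. Using fresh randomness each time, it draws $N_1$ from a distribution depending only on $\sigma_1$, then $N_t$ from one depending only on $(N_{t-1},\sigma_t)$, and finally $\hat Y$ from one depending only on $(N_d,\sigma_{d+1})$. Its \emph{size} is $\sum_\sigma|Q_\sigma|$ and its \emph{error} is $\PP(\hat Y\ne Y)$.
\end{definition}

Let $\C$ be a coupling structure for $\M_p$ (or $\M_p^\circ$) and a chain $\N$, and let $n_0$ be any state of $\N$. We write $\fail(\C,n_0)$ for the probability that $T\le d+2$ from $(\iota,n_0)$, given that the first step starts a round.

\begin{lemma}\label{lem:pred}
There is a predictor of size at most $|N|+dS$ and error at most $2\fail(\C,n_0)$.
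\end{lemma}
\begin{proof}
For each symbol $\sigma$, let $Q_\sigma$ consist of the states of $\N$ labelled $\sigma$ and one dummy state. Draw $N_1$ as the second component of $\C(\iota,n_0)$, given that the first is $(\sigma_1,0)$, and replace it by the dummy if its label is wrong. From $n\in N$, on reading $\sigma$, move according to $\theta(n)$ conditioned on the label $\sigma$. If that label has probability zero, or the current state is a dummy, move to the dummy of $Q_\sigma$. After reading $\sigma_{d+1}$, guess the label of a random successor, or anything from a dummy. The state entered on $\sigma_{d+1}$ is used only to draw the guess, so it does not count towards the size.

Suppose $m\in M$ and $n\in N$ have the same label in $\Sigma_t$. Let $\err(m,n)$ be the probability of a wrong guess when the round continues from $m$ and the predictor from $n$. Let $f(m,n)$ be the probability that $\C$ meets a mismatch within $d+2-t$ steps from $(m,n)$. It suffices to prove $\err\le2f$, which we do by downward induction on $t$. For $t=d+1$ we have $\err=f$.

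For $t\le d$, the state $m$ has at most one successor $u_\sigma$ with any given label $\sigma$. Let $\tau_\sigma$ and $\theta_\sigma$ be the probabilities of that label under $\tau(m)$ and $\theta(n)$. Let $\omega=\C(m,n)$, and let $\zeta$ be its mass on mismatches. Then $\zeta\ge\sum_\sigma(\theta_\sigma-\tau_\sigma)^+$. Under the predictor, a pair $(u_\sigma,v)$ with $\alpha(v)=\sigma$ and $\theta_\sigma>0$ comes next with probability $\omega'(u_\sigma,v)=\tau_\sigma\theta(n)(v)/\theta_\sigma$. Since $\omega(u_\sigma,v)\le\theta(n)(v)$, summing over equally labelled pairs gives
\[
\sum(\omega-\omega')^+\le\sum_\sigma(\theta_\sigma-\tau_\sigma)^+\le\zeta .
\]
So $\min(\omega,\omega')$ has mass at least $1-2\zeta$ on these pairs. Summing over them again,
\[
\err(m,n)\le2\zeta+\sum\omega(u,v)\err(u,v)\le2\zeta+2\sum\omega(u,v)f(u,v)=2f(m,n).\qedhere
\]
\end{proof}

\section{Decoding Small Predictors}\label{sec:sound}

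In this section we extract a labelling from a small predictor with small error. We first measure how much a distribution on tables has forgotten about a coordinate. We then attach to each symbol a short list of forgotten coordinates, and show that the lists at different times are consistent.

\paragraph{Measuring what is forgotten.}
For $t\in[d]$, the symbols $\sigma_t,\dots,\sigma_{d+1}$ determine through~\eqref{eq:update} an affine map $\Phi_t\colon\X\to\F_q$ with $Y=\Phi_t(X_t)$. For a coordinate $a$, let $H_t(a)$ be the event $\chi(\pi_{t,d}(a))=1$. It has probability $1/d$, even given $\sigma_1,\dots,\sigma_d$.

For $\sigma\in\Sigma_t$, let $\PP_\sigma$ and $\E_\sigma$ refer to the later symbols given $\sigma_t=\sigma$. For distributions $\rho,\rho'$ on $\X$, define the random variable $G_t(\rho)=1-\|\Phi_t\rho\|^2\in[0,1]$, and put
\[
g_\sigma(\rho)=\E_\sigma G_t(\rho),\qquad
g_\sigma(\rho,a)=\E_\sigma[G_t(\rho)\mid H_t(a)],\qquad
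\Delta_\sigma(\rho,\rho')=\bigl(d\,\E_\sigma\|\Phi_t\rho-\Phi_t\rho'\|^2\bigr)^{1/2}.
\]
The function $\Delta_\sigma$ is a pseudometric. We write $\rho+c$ for the translate of $\rho$ by $c\in\X$.

\begin{lemma}\label{lem:basic}
Let $\sigma\in\Sigma_t$ with $t\in[d]$.
\begin{enumerate}
\item[(a)] $g_\sigma(\rho+c,a)=g_\sigma(\rho,a)$ and $\Delta_\sigma(\rho+c,\rho'+c)=\Delta_\sigma(\rho,\rho')$.
\item[(b)] $|g_\sigma(\rho,a)-g_\sigma(\rho',a)|\le2\Delta_\sigma(\rho,\rho')$.
\item[(c)] If $x\in\X$ and $x(a)\ne0$, then $\PP_\sigma(G_t(\rho)<\frac14\mid H_t(a))\le\Delta_\sigma(\rho,\rho+x)^2+d/q$.
\item[(d)] If $g_\sigma(\rho)<\frac1{768}$, then fewer than $d$ coordinates $a$ have $g_\sigma(\rho,a)\ge\frac1{16}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Translating $\rho$ by $c$ translates $\Phi_t\rho$ by $\Phi_t(c)-\Phi_t(0)$, which preserves norms.

(b) As $H_t(a)$ has probability $1/d$,
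\begin{equation}\label{eq:cond}
\E_\sigma\bigl[\|\Phi_t\rho-\Phi_t\rho'\|^2\mid H_t(a)\bigr]\le\Delta_\sigma(\rho,\rho')^2 .
\end{equation}
Now use $|G_t(\rho)-G_t(\rho')|\le2\|\Phi_t\rho-\Phi_t\rho'\|$ and the Cauchy--Schwarz inequality.

(c) Fix all choices except $r_{t+1},\dots,r_{d+1}$, in such a way that $H_t(a)$ holds. Follow the entry of $L_i\cdots L_{t+1}x$ at $\pi_{t,i}(a)$ for $i=t,\dots,d$, and finally the value $j=\Phi_t(x)-\Phi_t(0)$. If one of these is nonzero, the next is uniform in $\F_q$, since it contains the former multiplied by a fresh uniform coefficient. So $j=0$ with probability at most $d/q$.

Let $P=\Phi_t\rho$. Then $P'=\Phi_t(\rho+x)$ is $P$ translated by $j$. If $j\ne0$, then $\langle P,P'\rangle\le\sum_{y\ne y'}P(y)P(y')=G_t(\rho)$, and so $\|P-P'\|^2\ge2-4G_t(\rho)$. This exceeds $1$ when $G_t(\rho)<\frac14$. Apply Markov's inequality to~\eqref{eq:cond}.

(d) Two distinct coordinates $a,a'$ differ in some entry $(i,j)$. The map $\pi_{t,d}$ touches this entry only if $i>t$ and $j_i=j$, so it identifies $a$ and $a'$ with probability at most $1/d$. Hence $\PP_\sigma(H_t(a)\cap H_t(a'))\le2/d^2$. Suppose that $d$ coordinates have $g_\sigma(\rho,a)\ge\frac1{16}$, and let $Z$ count those for which $H_t(a)$ holds. Then $\E_\sigma[ZG_t(\rho)]\ge\frac1{16}$ and $\E_\sigma Z^2\le3$. By Cauchy--Schwarz, $g_\sigma(\rho)\ge\E_\sigma[G_t(\rho)^2]\ge\frac1{768}$.
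\end{proof}

\paragraph{The lists.}
Fix a predictor, and put
\[
\eta=w^{-2}\le\tfrac1{32},\qquad \xi=4\eta^2+d/q\le\tfrac1{4w^3}.
\]
Let $\sigma\in\Sigma_t$ with $t\in[d]$. For a state $n\in Q_\sigma$ visited with positive probability, let $\rho_n$ be the law of $X_t$ given $N_t=n$. Call such a state \emph{accurate} if $g_\sigma(\rho_n)<\frac1{768}$. We say that
\begin{itemize}
\item $n\in Q_\sigma$ \emph{serves} $\rho$ if $n$ is accurate and $\Delta_\sigma(\rho,\rho_n)\le\eta$;
\item $\rho$ is \emph{covered} at $\sigma$ if, for more than $(1-\beta)|\X|$ shifts $c$, some state of $Q_\sigma$ serves $\rho+c$;
\item $\sigma$ is \emph{small} if $|Q_\sigma|\le(1-\beta)|\X|$.
\end{itemize}
Being covered is invariant under translation. For small $\sigma$, let
\[
\List(\sigma)=\{a\in A\mid g_\sigma(\rho,a)\ge\tfrac18\text{ for some $\rho$ covered at $\sigma$}\}.
\]
For other symbols the list is empty. It is essential that the next bound does not depend on $|A|$.

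\begin{lemma}\label{lem:list}
Let $\sigma\in\Sigma_t$ be small. Then $|\List(\sigma)|\le dq^d$. Moreover, for every $\rho$ covered at $\sigma$ there is $a\in\List(\sigma)$ with
\begin{equation}\label{eq:forgot}
\PP_\sigma\bigl(G_t(\rho)<\tfrac14\mid H_t(a)\bigr)\le\xi .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that one state serves both $\rho+c$ and $\rho+c'$. Then $\Delta_\sigma(\rho,\rho+c'-c)\le2\eta$. By Lemma~\ref{lem:basic}(c), every $a$ with $c(a)\ne c'(a)$ satisfies~\eqref{eq:forgot}, and hence $g_\sigma(\rho,a)\ge(1-\xi)/4\ge\frac18$. If $\rho$ is covered, there are more served shifts than states, so such a pair $c\ne c'$ exists. This proves the second claim.

For accurate $n$, the set $\Lost(n)=\{a\mid g_\sigma(\rho_n,a)\ge\frac1{16}\}$ has fewer than $d$ elements by Lemma~\ref{lem:basic}(d). If $n$ serves a translate of $\rho$, then by parts (a) and (b) it contains every $a$ with $g_\sigma(\rho,a)\ge\frac18$. By the previous paragraph, the shifts $c$ for which $n$ serves $\rho+c$ therefore agree outside $\Lost(n)$. So there are at most $q^d$ of them.

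Let $a\in\List(\sigma)$, with witness $\rho$. At least $(1-\beta)|\X|/q^d\ge|Q_\sigma|/q^d$ states serve a translate of $\rho$, and $a\in\Lost(n)$ for each of them. Counting the pairs $(a,n)$ gives $|\List(\sigma)|\cdot|Q_\sigma|/q^d\le d|Q_\sigma|$.
\end{proof}

\begin{lemma}\label{lem:consistent}
Suppose the predictor has size at most $(1-2\beta)d\Lambda$ and error at most $w^{-9}$. Then there are times $s,t\in[d]$ with $t\ge s+2$ such that
\[
\PP\bigl(\pi_{s,t}(\List(\sigma_s))\cap\List(\sigma_t)\ne\emptyset\bigr)\ge w^{-3}.
\]
\end{lemma}
\begin{proof}
Let $P_t=\Phi_t\rho_{N_t}$. The state $N_t$ determines $\sigma_t$, and given $N_t$ the later symbols and predictor states are independent of $X_t$. So $P_t$ is the conditional law of $Y$ given $(N_t,\dots,N_d,\sigma_{d+1})$, and $(P_t)$ is a reverse martingale. Put $\Gamma_t=1-\E\|P_t\|^2=\E\,g_{\sigma_t}(\rho_{N_t})$. Orthogonality of martingale increments gives
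\begin{equation}\label{eq:mart}
\E\|P_s-P_t\|^2=\Gamma_t-\Gamma_s\qquad(s\le t).
\end{equation}
We have $1-\|P_d\|^2\le2(1-\max_yP_d(y))$, and the error is at least $\E[1-\max_yP_d(y)]$. Therefore
\[
0\le\Gamma_1\le\dots\le\Gamma_d\le2w^{-9}.
\]

Choose an origin $o\in[d-2w]$ uniformly, independently of everything else. Its \emph{window} is the set of $w$ times $\{o+2,o+4,\dots,o+2w\}$. Define
\[
\rho_{o,o}=\rho_{N_o},\qquad \rho_{o,t}=L_t\rho_{o,t-1}+c_{t-1}\quad(o<t\le d).
\]
This is what the predictor would know about $X_t$ had it forgotten nothing since time $o$. Note that $\Phi_t\rho_{o,t}=P_o$ for all $t\ge o$.

\medskip\noindent\emph{Step 1: with probability at least $1/w$, the window contains two times with small symbols.}
There are $dS$ symbols in $\Sigma_1\cup\dots\cup\Sigma_d$. By the size bound, the fraction that are not small is at most $(1-2\beta)/(1-\beta)\le1-\beta$. Since each $\sigma_t$ is uniform, $\sum_{t=1}^d\PP(\sigma_t\text{ small})\ge\beta d$. For $i\in[w]$, the time $o+2i$ is uniform over all but $2w$ elements of $[d]$. So its symbol is small with probability at least $\beta-2w/d\ge\beta/2$. The number $J$ of small symbols in the window thus satisfies $2\le\E J\le1+w\,\PP(J\ge2)$.

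\medskip\noindent\emph{Step 2: except with probability $1/(4w)$, the distribution $\rho_{o,t}$ is covered at $\sigma_t$ for all $t$ in the window.}
Fix $i\in[w]$ and let $t=o+2i$. Given the whole history up to time $t$, the later symbols have law $\PP_{\sigma_t}$. Using~\eqref{eq:mart} and telescoping over $o$, we get
\[
\E\,\Delta_{\sigma_t}(\rho_{o,t},\rho_{N_t})^2=d\,\E[\Gamma_{o+2i}-\Gamma_o]\le\frac{2wd\,\Gamma_d}{d-2w}\le4w\Gamma_d .
\]
The state $N_t$ is inaccurate with probability at most $768\,\Gamma_d$. So it fails to serve $\rho_{o,t}$ with probability at most $(4w/\eta^2+768)\Gamma_d\le10w^{-4}$.

Since $t-1>o$, the shift $c_{t-1}$ is uniform and independent of the pair $(\sigma_t,L_t\rho_{o,t-1})$. This pair determines whether $\rho_{o,t}$ is covered. If it is not, then with conditional probability at least $\beta$ no state serves $\rho_{o,t}$. Hence $\rho_{o,t}$ is uncovered with probability at most $10w^{-4}/\beta\le\frac52w^{-3}$. The union bound over $i$ gives $\frac52w^{-2}\le1/(4w)$.

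\medskip\noindent\emph{Step 3: forgotten coordinates stay forgotten.}
Fix $o$ and two times $s<t$ in its window. If $\sigma_s$ is small and $\rho_{o,s}$ is covered at $\sigma_s$, let $a_s\in\List(\sigma_s)$ be the first coordinate, in a fixed order, that Lemma~\ref{lem:list} provides for $\rho_{o,s}$. Call $(s,t)$ \emph{broken} if $a_s$ is defined and
\[
g_{\sigma_t}\bigl(\rho_{o,t},\pi_{s,t}(a_s)\bigr)<\tfrac18 .
\]
Condition on values of $N_o,\sigma_{o+1},\dots,\sigma_s$ for which $a_s$ is defined. The random variables $G_s(\rho_{o,s})$ and $G_t(\rho_{o,t})$ both equal $G=1-\|P_o\|^2$. The events $H_s(a_s)$ and $H_t(\pi_{s,t}(a_s))$ are the same event $H$, which is independent of $\sigma_{s+1},\dots,\sigma_t$. By~\eqref{eq:forgot}, the random variable
\[
\psi=\PP\bigl(G<\tfrac14\mid H,\sigma_{s+1},\dots,\sigma_t\bigr)
\]
therefore has mean at most $\xi$. Also $g_{\sigma_t}(\rho_{o,t},\pi_{s,t}(a_s))\ge(1-\psi)/4$, so a broken pair has $\psi>\frac12$. This has probability at most $2\xi$. There are at most $w^2/2$ pairs, so some pair is broken with probability at most $w^2\xi\le1/(4w)$.

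\medskip
By the three steps, with probability at least $1/(2w)$ the window contains an unbroken pair $s<t$ at which both symbols are small and both distributions are covered. Then $a_s\in\List(\sigma_s)$ and $\pi_{s,t}(a_s)\in\List(\sigma_t)$. Fixing the best origin and the best of the at most $w^2/2$ pairs proves the lemma.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Let $\val(\I)<s_0$, and let $\N$ have at most $(1-\gamma)|M|$ states. Then $\fail(\C,n_0)\ge\kappa$ for every coupling structure $\C$ and every $n_0\in N$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:pred} and~\eqref{eq:size} give a predictor of error at most $w^{-9}$ and size at most $(1-\gamma+1/q)d\Lambda\le(1-2\beta)d\Lambda$. Take $s,t$ from Lemma~\ref{lem:consistent}. Pick $a\in\List(\sigma_s)$ and $b\in\List(\sigma_t)$ uniformly and independently, using a fixed coordinate if a list is empty. By Lemma~\ref{lem:list}, $\pi_{s,t}(a)=b$ with probability at least $w^{-3}(dq^d)^{-2}=s_0$. Writing $j=j_{s+1}$ and $e=e_{s+1,j}$, this equality implies
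\begin{equation}\label{eq:sat}
\pi_e(a_{s+1,j})=b_{s+1,j}.
\end{equation}

Fix $j$ and all the choices defining the symbols other than $e=(u,v)$, so that \eqref{eq:sat} still has probability at least $s_0$. The edge $e$ remains uniform in $E$. The symbol $\sigma_s$ is now a function of $u$ alone. Since $t\ge s+2$, the symbol $\sigma_t$ is a function of $v$ alone. So $\varphi(u)=a_{s+1,j}$ and $\varphi(v)=b_{s+1,j}$ define a random labelling, which satisfies at least an $s_0$ fraction of the edges in expectation. This contradicts $\val(\I)<s_0$.
\end{proof}

\section{The Bounded Approximant Gap Problem}\label{sec:hard}

We can now prove the lower bound that matches Theorem~\ref{thm:alg}.

\begin{theorem}\label{thm:hard}
For every $\gamma\in(0,\frac12]$ there is $c_\gamma>0$ with the following property. For all rationals $\lambda\in(0,1]$ and $\eps>0$ with $\eps<c_\gamma F_\lambda(\eps)$, it is NP-hard to distinguish, given an MC $\M$, between
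\[
\opt_\lambda(\M,\gamma|M|)\le\eps\qquad\text{and}\qquad\opt_\lambda(\M,(1-\gamma)|M|)\ge c_\gamma F_\lambda(\eps).
\]
This holds even if the only cycle of $\M$ is the loop at one absorbing state.
\end{theorem}
\begin{proof}
Put $c_\gamma=\kappa/4$. Let $d$ be the largest integer $d\ge0$ with $d\eps\le\lambda^{d+2}$. Then $\lambda^{d+3}<(d+1)\eps$, and taking $h=d+3$ gives $F_\lambda(\eps)\le(2d+4)\eps$. The hypothesis yields $2d+4>1/c_\gamma=8w^9$. So $d\ge w^2$, as the construction requires, and $F_\lambda(\eps)\le4d\eps$.

Reduce from Theorem~\ref{thm:lc}, mapping $\I$ to $\M_p$ with $p=d\eps/\lambda^{d+2}\le1$. If $\val(\I)=1$, Lemma~\ref{lem:compl} gives the first case. If $\val(\I)<s_0$, then by Lemma~\ref{lem:sound} and Theorem~\ref{thm:cbw}, every $\N$ with at most $(1-\gamma)|M|$ states satisfies
\[
\dist(\M_p,\N)\ge\lambda^{d+2}p\kappa=\kappa d\eps\ge c_\gamma F_\lambda(\eps).\qedhere
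\]
\end{proof}

The hypothesis $\eps<c_\gamma F_\lambda(\eps)$ only says that there is a gap between the two thresholds. Taking $\gamma=\frac12$ gives the same state bound in both cases, so Theorem~\ref{thm:alg} is optimal up to the absolute factor $40/c_{1/2}$. Since $F_\lambda(\eps)/\eps\to\infty$ as $\eps\to0$, and distances can be computed in polynomial time, we also obtain the following.

\begin{corollary}
Let $\lambda\in(0,1]$ and $C\ge1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds, for all $\M$ and $k$, a rational MC with at most $Ck$ states at distance at most $C\opt_\lambda(\M,k)$ from $\M$.
\end{corollary}

\begin{remark}
For $\lambda<1$, Theorem~\ref{thm:hard} needs an unbounded number of labels. Over a fixed finite set of labels, every MC is within any prescribed positive distance of an MC of bounded size. To see this, unfold it to a fixed depth, then round the probabilities from the leaves upwards, merging identical subtrees. So the second case cannot occur for large chains.
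\end{remark}

Without discounting, rounds can be repeated and labels can be spelled out in binary.

\begin{theorem}\label{thm:undisc}
For every rational $\eps\in(0,\frac12)$ it is NP-hard to distinguish, given an MC $\M$ with two labels, between
\[
\opt_1(\M,\eps|M|)\le\eps\qquad\text{and}\qquad\opt_1(\M,(1-\eps)|M|)\ge1-\eps .
\]
\end{theorem}
\begin{proof}
Take $\gamma=\eps/3$, $p=1-\kappa\eps/2$ and $d\ge\max\{w^2,2/(\kappa\eps^2)\}$, and build $\M_p^\circ$, with state set $M$. Give its labels $l$ distinct binary codes $\langle l\rangle$ of a common length $K=O(\log|M|)$, and let $W=\lceil(K+1)/\gamma\rceil$. Replace each state $m$ by a path $(m,0),\dots,(m,W+K)$ whose labels spell $0^W1\langle\ell(m)\rangle$. The last state of the path moves to $(m',0)$ with probability $\tau(m)(m')$. The resulting chain $\M^b$ starts at $(\iota,0)$ and has $|M^b|\le(1+\gamma)W|M|$ states.

If $\val(\I)=1$, apply the same substitution to the chain $\N^\circ$ of Lemma~\ref{lem:compl}. The result has at most $\gamma|M^b|$ states, and the same coupling bounds its distance from $\M^b$ by $1/((1-p)d)\le\eps$.

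Now let $\val(\I)<s_0$. Let $\N$ have at most $(1-\eps)|M^b|\le(1-2\gamma)W|M|$ states, and let $\C$ be a coupling structure for $\M^b$ and $\N$. We claim that from any pair $((\iota,0),n)$, given that a round is played, a mismatch occurs by the end of that round with probability at least $\kappa/2$.

For $0\le i<W$, say that a state of $\N$ has \emph{type} $(l,i)$ if its trace begins with $0^{W-i}1\langle l\rangle$ with probability greater than $\frac12$. None of these words is a prefix of another, so a state has at most one type. Call a pair $((m,i),v)$ with $i<W$ \emph{bad} if $v$ does not have type $(\ell(m),i)$. From a bad pair, a mismatch occurs on the current path with probability at least $\frac12$. It thus suffices to show that a bad pair is met by the end of the round with conditional probability at least $\kappa$. Here we use that the decision to play the round is independent of what happens on the path of $\iota$.

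For each $l$, choose $i_l$ minimizing the number of states of type $(l,i_l)$. Define a chain $\N'$ consisting of the states of type $(l,i_l)$, relabelled $l$, for all $l$, together with one absorbing state with a fresh label. It has at most $|N|/W+1\le(1-\gamma)|M|$ states. To take a step from a state labelled $l$, run $\N$ for $W+K+1-i_l$ steps. If the state reached has a type $(l',0)$, run $i_{l'}$ more steps, and if the state then reached has type $(l',i_{l'})$, take it as the successor. In all other cases go to the absorbing state.

This rule refers only to the run of $\N$. So running $\C$ from $((m,i_{\ell(m)}),v)$ couples the successor distributions of equally labelled states $m$ of $\M_p^\circ$ and $v$ of $\N'$. Complete these couplings arbitrarily to a coupling structure $\C'$. As long as no bad pair is met, the run of $\C$ observed at the positions $(m,i_{\ell(m)})$ is a run of $\C'$ without mismatches. Lemma~\ref{lem:sound}, applied to $\N'$ and $\C'$, now proves the claim.

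Finally, let $\varrho$ be the maximum over $n\in N$ of the probability that $\C$ never meets a mismatch from $((\iota,0),n)$. By the claim, $\varrho\le(1-p)+p(1-\kappa/2)\varrho$. Hence $\varrho\le2(1-p)/\kappa=\eps$, and Theorem~\ref{thm:cbw} gives $\delta_1(\M^b,\N)\ge1-\eps$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Assume $\mathrm P\ne\mathrm{NP}$. When a $k$-state approximant at distance $\eps$ exists, the best distance that can be guaranteed in polynomial time is $F_\lambda(\eps)$, up to an absolute constant. For discounted distances this means a logarithmic loss, attained by weighted aggregation. For the undiscounted distance, no fixed $\eps>0$ allows a guarantee bounded away from $1$, even if almost all states may be kept.

Two questions remain. For $\lambda<1$ the constants in Theorems~\ref{thm:alg} and~\ref{thm:hard} are far apart, and we do not know the exact one. Also, our hardness results fix $\eps$ independently of the input. It would be interesting to determine the best ratio as a function of the number of states, in particular whether a polynomial ratio is achievable for $\lambda=1$.

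\end{document}
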